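\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cHom}{\mathcal H\mathit{om}}
\newcommand{\Ext}{\mathfrak E\mathit{xt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\pdiv}{p\text{-}\mathrm{div}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}

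\begin{document}
\title{Finite logarithmic groups as twists of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Kato's classification of finite logarithmic group objects over a
local base without computing any cohomology. The same method shows, without
Dieudonn\'e crystals, that the finite layers of a logarithmic $p$-divisible
group are log \'etale locally representable.
\end{abstract}

We give a short proof of the main result proved in Kato's paper \cite{K}, the
classification of finite logarithmic groups by a classical group and a
monodromy map (Thm.~3.1 there and here). We also obtain the other two theorems
proved in \cite{K}: the one on extensions (Thm.~3.3 there and here) and the one
on $p$-divisible groups (Thm.~7.1 there, Thm.~\ref{pdiv} here). The crystalline
equivalence \cite{K} 6.3 is announced there with its proof deferred, and we do
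not treat it.

The proof of the classification in \cite{K}, worked out in detail by W\"urthen
and Zhao \cite{WZ}, uses three theorems of \cite{K2}. These are the computation
of $R^1\epsilon_*$ from the log flat to the classical flat site (4.1 there), the
representability of torsors (9.1), and the theory of the log fundamental group
(10.2). The proof of \cite{K} 7.1 also uses the classification of log flat
vector bundles and the Dieudonn\'e crystal. We use none of these, and no result
of \cite{K}.

Instead, we look at the action of the group of a Kummer covering on the closed
fiber. By Nakayama's lemma, an object is classical exactly when this action is
trivial. For an extension of classical groups, the action is a bilinear map, and
this map is the monodromy. Twisting the descent datum changes the monodromy by
any prescribed amount, and the classification follows.

Several ideas are borrowed. Removing the monodromy in order to reach a classical
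object is Kato's plan; he does it by a Baer difference (see \ref{compare}).
Working equivariantly on a Kummer covering amounts to working on a root stack,
as in Talpo--Vistoli \cite{TV} and, for torsors, Biswas--Borne \cite{BB}. The
argument of \ref{level} is in Inoue \cite{In} \S2. Lemma \ref{nak} is an
elementary case of Alper's descent criterion (\cite{Al} 10.3), and \ref{rep}
reproves a case of \cite{K2} 9.1. The use of the origin in \ref{conv} and of the
cotangent space in \ref{rigid} is adapted from \cite{K} 2.8 and 7.3. The last
step of \ref{rigid} is a form of Drinfeld's rigidity argument (\cite{Kz} \S1.1).

\section{Logarithmic groups ; notation}

All log schemes and their fiber products are fs, and all groups are commutative.
We need no Noetherian hypothesis.

\begin{para}
A \emph{sheaf on} a log scheme $X$ is a sheaf on the category of log schemes
over $X$ for the log flat topology. Its coverings are the jointly surjective
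families of morphisms which are log flat, of Kummer type and locally of finite
presentation. A scheme over $X$ is given the inverse image log structure unless
we say otherwise. A sheaf is \emph{classical} if it is represented by a finite
locally free scheme over $X$. We write $G^*=\cHom(G,\Gm)$.

As in \cite{K}, a sheaf of groups $G$ belongs to
\begin{itemize}
\item $(\fin/X)_c$ if it is classical;
\item $(\fin/X)_f$ if it becomes classical on a covering of $X$;
\item $(\fin/X)_r$ if it is in $(\fin/X)_f$ and is represented by a log scheme;
\item $(\fin/X)_d$ if $G$ and $G^*$ are in $(\fin/X)_r$;
\item $(\fin/X)_e$ if it is in $(\fin/Y)_r$ for a Kummer log \'etale covering
$Y\to X$.
\end{itemize}
For a prime $p$, the category $(\pdiv/X)_e$ (resp.\ $(\pdiv/X)_f$) consists of
the sheaves $G=\bigcup_m G[p^m]$ on which $p$ is surjective and for which every
$G[p^m]$ is in $(\fin/X)_e$ (resp.\ $(\fin/X)_f$).
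\end{para}

\begin{para}\label{facts}
Besides the definitions, we take the following facts from log geometry.

(a) Representable functors are sheaves (\cite{K2} 3.1). In particular $\cO$ is
a sheaf.

(b) The members of a covering are open maps (\cite{K2} 2.5). A strict morphism
is log flat if and only if it is flat (\cite{K2} \S1).

(c) Let $X$ have a chart, and let $U\to X$ be of Kummer type with $U$
quasi-compact. Then $U\times_XX_n\to X_n$ is strict for some $n$, where $X_n$
is as in \ref{kummer} (\cite{K2} 2.7 (2) and its proof).

(d) \'Etale locally at a point $x$, there is a chart $P\to M_X$ which induces
$P\cong(M_X/\cO_X^\times)_{\bar x}$ (\cite{Og} II.2.3.7).
\end{para}

\section{Logarithmic groups ; the closed fiber}

Let $P$ be an fs monoid without nonzero units, written additively. Put
$\La=P^{\gp}$. This is a free abelian group of finite rank.

\begin{para}\label{kummer}
Let $c:P\to M_S$ be a chart of a log scheme $S$, and let $L\subset\La\otimes\Q$
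be a subgroup containing $\La$ with finite index. Put
\[
\Ga_L=\cHom(L/\La,\Gm),\qquad
P_L=\{q\in L\mid mq\in P\text{ for some }m\ge1\}.
\]
Let $S(c,L)$ be the functor sending $T\to S$ to the set of homomorphisms
$t:L\to\Gamma(T,M_T^{\gp})$ which extend $c$. Since $M_T$ is saturated and
$P_L^{\gp}=L$, it is represented by the covering $S\otimes_{\Z[P]}\Z[P_L]$ of
$S$, with chart $P_L$. The quotient of two such $t$ has values in
$\cO_T^\times$, because $M_T^{\gp}/\cO_T^\times$ is torsion free. So $S(c,L)$
is a $\Ga_L$-torsor over $S$.

For $S=X$ and $L=\frac1n\La$, we write $X_n$, $\Ga_n$, $P_n$ for these objects
and $\La_n$ for $L/\La$. By descent of sheaves,
\[
F\mapsto F_{X_n}=F\times_XX_n,\qquad \gamma(f,t)=(f,\gamma t),
\]
is an equivalence from sheaves on $X$ to $\Ga_n$-equivariant sheaves on $X_n$.
We say that $F$ \emph{has level $n$} if $F_{X_n}$ is classical over $X_n$. The
equivariant structure is then an action on the underlying scheme, that is, a
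$\La_n$-grading of its coordinate algebra compatible with that of $X_n$. Any
multiple of a level is a level.
\end{para}

\begin{lem}\label{level}
Let $X$ be quasi-compact with chart $P$, and let $S$ be classical over $X$. If
a sheaf $F\to S$ becomes classical on a covering $U\to S$, then $F$, as a sheaf
on $X$, has a level.
\end{lem}

\begin{proof}
By \ref{facts} (b), we may take $U$ quasi-compact. By \ref{facts} (c), the
covering $U_{X_n}\to S_{X_n}$ is strict for some $n$. It is then an fppf
covering by \ref{facts} (b), and finite locally free schemes descend along it.
\end{proof}

In particular, every object of $(\fin/X)_f$ has a level. So does every
extension of a classical group $G$ by a classical group $H$, since it is an
$H$-torsor over $G$.

\begin{para}\label{local}
From here to the end of \S3, we assume the following.

\medskip
\ref{local}.1. $X=\Spec(A)$ for a henselian local ring $A$, with closed point
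$x$ and residue field $k$, and $c:P\to M_X$ is a chart inducing
$P\cong(M_X/\cO_X^\times)_{\bar x}$.
\medskip

We will often use that a locally constant function on a finite $A$-scheme is
the same thing as a locally constant function on its closed fiber.

Write $X_n=\Spec(A_n)$. The finite $A$-algebra $A_n$ is graded by $\La_n$, with
$q\in P_n$ in degree $q\bmod\La$, and its part of degree $0$ is $A$. The maximal
ideal of $A$ and $P_n\smallsetminus\{0\}$ generate a homogeneous ideal
$\mathfrak m_n$ with $A_n/\mathfrak m_n=k$. Each generator has a power in the
maximal ideal of $A$, so $A_n$ is a henselian local ring. Its closed point $x_n$
has log structure $k^\times\oplus P_n$. The group $\Ga_n$ acts on $x_n$,
trivially on the underlying scheme.

Let $F$ have level $n$, and write $F_{X_n}=\Spec(B)$. The \emph{closed fiber}
\[
F_k=F\times_Xx_n=\Spec(B/\mathfrak m_nB)
\]
is a finite $k$-scheme with an action of $\Ga_n$. Replacing $n$ by a multiple
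$n'$ does not change this scheme, and composes the action with
$\Ga_{n'}\to\Ga_n$.
\end{para}

\begin{lem}\label{nak}
A sheaf $F$ of level $n$ is classical if and only if $\Ga_n$ acts trivially on
the scheme $F_k$.
\end{lem}

\begin{proof}
If $F$ is classical, the action is clearly trivial. Conversely, suppose that
$B/\mathfrak m_nB$ is concentrated in degree $0$. Lift a $k$-basis of it to
elements of $B$ of degree $0$. By Nakayama's lemma, they form a basis of the
free $A_n$-module $B$. Hence they form an $A$-basis of its degree $0$ part
$B_0$, and $B_0\otimes_AA_n\to B$ is an isomorphism of graded algebras. By
\ref{kummer}, $F=\Spec(B_0)$.
\end{proof}

\begin{lem}\label{exact}
Let $E\to G$ be a surjection of sheaves of groups of level $n$. Then
$E_k\to G_k$ and $E_{X_n}\to G_{X_n}$ are faithfully flat. If $E$ and $G$ are
classical, so that $E\to G$ is a morphism of schemes, it is also faithfully
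flat.
\end{lem}

\begin{proof}
The identity of $G_k$ lifts to $E_k$ on a covering of $G_k$. As $\cO$ is a
sheaf, $\cO(G_k)\to\cO(E_k)$ is injective. For Hopf algebras over a field, this
implies faithful flatness. The other assertions follow from the fiberwise
criterion of flatness.
\end{proof}

Thus a short exact sequence in $(\fin/X)_f$ gives classical short exact
sequences over $X_n$ and over $k$. In particular, its Cartier dual is exact.

\begin{para}\label{conn}
Let $E\in(\fin/X)_f$ have level $n$, and let $C$ be the identity component of
$E_{X_n}$. The inverse image of $C$ under the action $\Ga_n\times C\to E_{X_n}$
is open and closed. It contains the closed fiber, since $\Ga_n$ fixes the
origin. So $C$ is stable under $\Ga_n$, and the connected-\'etale sequence of
$E_{X_n}$ descends to an exact sequence
\[
0\to E^\circ\to E\to E^{\et}\to0
\]
of sheaves of level $n$. Its closed fiber is the connected-\'etale sequence of
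$E_k$. If $E$ is classical, it is the usual sequence.
\end{para}

\section{Logarithmic groups ; the classification}

We keep the assumption \ref{local}.1, which includes the strict local case
considered in \cite{K}. For a classical group $G$ killed by $n$, put
$G^{\et}(1)=G^{\et}\otimes\mu_n$.

\begin{thm}\label{main}
Let $k$ have characteristic $p>0$. The following categories are equivalent.

$\cC$: the objects of $(\fin/X)_d$ killed by a power of $p$.

$\cC'$: the pairs $(G,N)$, where $G\in(\fin/X)_c$ is killed by a power of $p$
and $N:G^{\et}(1)\to G^\circ\otimes P^{\gp}$ is a homomorphism.
\end{thm}

The proof is completed in \ref{pfmain}. We first classify extensions.

\begin{para}
For classical groups $G$ and $H$, put
\[
W(G,H)=\Hom(G^{\et}(1),H)\otimes P^{\gp}.
\]
Let $\Ext_{\log}(G,H)$ and $\Ext_{\cl}(G,H)$ be the categories of extensions of
$G$ by $H$ for the log flat and the classical flat topology, respectively.
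\end{para}

\begin{thm}\label{ext}
With $W(G,H)$ regarded as a discrete category, there is an equivalence
\[
\Ext_{\cl}(G,H)\times W(G,H)\simeq\Ext_{\log}(G,H).
\]
\end{thm}

The proof is given in \ref{bil}--\ref{pfext}.

\begin{lem}\label{bil}
Let $n$ kill $G$. Associate to $h\otimes a\in W(G,H)$ the map
\[
\Ga_n\times G\to H,\qquad(\gamma,g)\mapsto h(\bar g\otimes\gamma(a/n)),
\]
where $\bar g$ is the image of $g$ in $G^{\et}$. This identifies $W(G,H)$ with
the group of bilinear maps $\Ga_n\times G\to H$ over $A$, and also with the
group of bilinear maps $\Ga_n\times G_k\to H_k$ over $k$.
\end{lem}

\begin{proof}
By Cartier duality, a bilinear map $\Ga_n\times G\to H$ is the same as a
bilinear map from $G\times H^*$ to the constant group $\La_n$. Such a map is a
locally constant function, and bilinearity is a pair of identities between
locally constant functions. So these maps are the same over $A$ and over $k$.
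They vanish on $G^\circ\times H^*$, as one sees on the closed fiber, so we may
replace $G$ by $G^{\et}$. Finally $\Ga_n=\cHom(\La,\mu_n)$, and therefore
$\Hom(G^{\et}\otimes\Ga_n,H)=W(G,H)$.
\end{proof}

These identifications are compatible with replacing $n$ by a multiple. From now
on we view elements of $W(G,H)$ as bilinear maps.

\begin{para}\label{mon}
\emph{Monodromy.} Let $\cE$ be the category of exact sequences of sheaves
\[
0\to H\to E\overset{\pi}{\to}G\to0
\]
with $G$ and $H$ classical. Its morphisms are all morphisms of sequences. Take
a level $n$ of $E$ which kills $G$. The sequence of closed fibers is exact by
\ref{exact}, and $\Ga_n$ acts trivially on $H_k$ and $G_k$. Hence, for points
$\gamma$ of $\Ga_n$ and $e$ of $E_k$, the difference $e-\gamma e$ lies in $H_k$
and depends only on $\gamma$ and $\pi e$. It is additive in each variable. By
\ref{bil}, there is a unique $N_E\in W(G,H)$ such that
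\[
\gamma e=e-N_E(\gamma,\pi e)\quad\text{on }E_k.
\]
By \ref{nak}, \emph{$E$ is classical if and only if $N_E=0$.}

We say that a morphism $f:E\to E'$ of $\cE$ is \emph{compatible} with
$N\in W(G,H)$ and $N'\in W(G',H')$ if $f(N(\gamma,g))=N'(\gamma,f(g))$. Every
morphism is compatible with $N_E$ and $N_{E'}$. Indeed, this holds over $k$
because $f$ is equivariant, and then over $A$ by \ref{bil}.
\end{para}

\begin{para}\label{twist}
\emph{Twisting.} Let $E\in\cE$ and $N\in W(G,H)$. The formula
\[
\gamma*(e,t)=(e-N(\gamma,\pi e),\ \gamma t)
\]
defines a second equivariant structure on the sheaf of groups $E\times_XX_n$.
It induces the original ones on $H_{X_n}$ and $G_{X_n}$. So it descends to an
extension $E^N$ of $G$ by $H$, which does not depend on $n$. A morphism
compatible with $N$ and $N'$ induces a morphism $E^N\to(E')^{N'}$. Directly
from the formula, we have functorially
\[
E^0=E,\qquad(E^{N_1})^{N_2}=E^{N_1+N_2},\qquad N_{E^N}=N_E+N.
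\]
\end{para}

\begin{prop}\label{equiv}
Let $\cE'$ be the category of pairs $(E,N)$, with $E\in\cE$ classical and
$N\in W(G,H)$, and of compatible morphisms. Then $(E,N)\mapsto E^N$ is an
equivalence $\cE'\to\cE$. It changes neither $G$ and $H$ nor the maps induced on
them.
\end{prop}

\begin{proof}
The twist $E^{-N_E}$ has monodromy $0$, so it is classical. Thus
$E\mapsto(E^{-N_E},N_E)$ is a functor $\cE\to\cE'$ by \ref{mon}. It is a
quasi-inverse by the three identities in \ref{twist}.
\end{proof}

\begin{para}\label{pfext}
We prove \ref{ext}. An extension for the classical flat topology is an fppf
$H$-torsor over $G$, so it is classical. Conversely, a classical object of
$\Ext_{\log}(G,H)$ is an extension for the classical flat topology by
\ref{exact}. Now restrict \ref{equiv} to the given $G$ and $H$, and to the
morphisms which are the identity on both.
\end{para}

To deduce \ref{main}, we show that the objects of $\cC$ are exactly certain
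extensions of classical groups.

\begin{prop}\label{rep}
An extension $E$ of a classical group $G$ by a classical group $H$ belongs to
$(\fin/X)_d$.
\end{prop}

\begin{proof}
Both $E$ and $E^*$ are extensions of classical groups and lie in $(\fin/X)_f$.
So it is enough to show that $E$ is representable. By \ref{equiv}, $E=E_0^N$
with $E_0$ classical. Let $S$ be a connected component of $G$; it is the
spectrum of a henselian local ring. Let $T$ and $T_0=\Spec(B)$ be the parts of
$E$ and $E_0$ over $S$. We show that $T$ is a Kummer covering of a classical
scheme.

Evaluating $N$ at the point $S\to G$ gives a homomorphism $h:\Ga_n\to H$ over
$S$. By definition, $T$ is the quotient of $T_0\times_XX_n$ by the action
\[
\gamma*(y,t)=(y-h(\gamma),\ \gamma t).
\]
The dual of $h$ is a homomorphism $H_S^*\to\La_n$. Its image can be computed on
the closed fiber, and is a constant subgroup $L/\La$. Hence $h$ is the composite
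of $\Ga_n\to\Ga_L$ and a closed immersion $\Ga_L\to H_S$.

So $\Ga_L$ acts freely on the $H_S$-torsor $T_0$. By the classical theory of
free actions of diagonalizable groups (\cite{SGA3} VIII 4.1, 5.1), the grading
$B=\bigoplus_{\lambda\in L/\La}B_\lambda$ has the following properties: $T_0$
is a $\Ga_L$-torsor over $S'=\Spec(B_0)$, each $B_\lambda$ is an invertible
$B_0$-module, and $B_\lambda B_{-\lambda}=B_0$. Since $B_0$ is semi-local, each
$B_\lambda$ contains a unit of $B$. Since $L$ is free, we can choose a
homomorphism $u:L\to B^\times$ such that $u(\lambda)$ has degree
$\lambda\bmod\La$.

Then $u(\La)\subset B_0^\times$, so $c'=c\cdot u|_P$ is a chart of $S'$. Consider
the $S'$-morphism
\[
T_0\times_XX_n\to S'(c',L),\qquad(y,t)\mapsto u(y)\cdot t|_L.
\]
Under $\gamma*$, the factor $u(y)$ is multiplied by $\gamma^{-1}$ and the factor
$t$ by $\gamma$. So the morphism factors through a map $T\to S'(c',L)$. This map
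is equivariant for $\Ga_L$, acting on $T$ through $T_0$. Both sides are
$\Ga_L$-torsors over $S'$; for $T$, this is seen after pullback to $X_n$. Hence
$T\cong S'(c',L)$.
\end{proof}

\begin{prop}\label{conv}
If $k$ has characteristic $p>0$ and $E\in\cC$, then $E^\circ$ and $E^{\et}$ are
classical.
\end{prop}

\begin{proof}
Let $n$ be a level of $E$. By \ref{nak}, we must show that $\Ga_n$ acts
trivially on $E_k^\circ$ and $E_k^{\et}$.

Let $Z=E_k^\circ$. This is a one-point scheme with log structure
$\cO_Z^\times\oplus P_n$. Let $Z'$ be the same scheme with the smaller log
structure $\cO_Z^\times\oplus P$ coming from $X$, so that $Z=Z'\times_Xx_n$.
Since $E$ is representable, the projection $z:Z\to E$ is a morphism of log
schemes. It sends $M_E$ into $\cO_Z^\times\oplus P$. Indeed, the component in
$P_n$ can be computed at the reduced point $x_n$ of $Z$, and there $z$ is the
composite of $x_n\to X$ with the origin $X\to E$. So $z$ factors through an
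$X$-morphism $z':Z'\to E$. The inclusion of $Z$ in $E_k$ is then
\[
z'\times\mathrm{id}:Z'\times_Xx_n\to E\times_Xx_n.
\]
It is equivariant for the action of $\Ga_n$ on the factor $x_n$, and this action
is trivial on the underlying scheme of $Z'\times_Xx_n$. Thus $\Ga_n$ acts
trivially on $E_k^\circ$.

As $E^*$ is also representable, $\Ga_n$ acts trivially on $(E_k^*)^\circ$. This
group contains $(E_k^{\et})^*$, which is connected because it is the dual of an
\'etale $p$-group in characteristic $p$. By duality, the action on $E_k^{\et}$
is trivial.
\end{proof}

\begin{para}\label{pfmain}
We prove \ref{main}. Let $\cE_p\subset\cE$ be the full subcategory of sequences
with $H$ connected, $G$ \'etale, and both killed by a power of $p$. The functor
which takes the middle term maps $\cE_p$ to $\cC$ by \ref{rep}, and it is
essentially surjective by \ref{conv}. It is fully faithful, because every
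homomorphism from a connected classical group to an \'etale classical group is
zero. So $\cC\simeq\cE_p$.

Under \ref{equiv}, $\cE_p$ corresponds to the pairs consisting of a classical
group $E$ killed by a power of $p$, with its connected-\'etale sequence, and an
element of
\[
W(E^{\et},E^\circ)=\Hom(E^{\et}(1),E^\circ\otimes P^{\gp}).
\]
These pairs form the category $\cC'$. \qed
\end{para}

\begin{rem}\label{compare}
Our functor agrees with that of \cite{K} 3.4. Twisting by $N$ is the same as
taking the Baer sum with $(H\times G)^N$. For $a\in\La$, consider the extension
of $\Z/n$ by $\mu_n$ whose fiber over $1$ is the torsor of $n$-th roots of $a$.
On $X_n$ it is split by the root $t(a/n)$, and in the resulting coordinates
$\gamma$ acts by $(\zeta,j)\mapsto(\zeta\gamma(a/n)^{-j},j)$. Tensoring with $G$
and pushing out by $h:G^{\et}(1)\to H$ therefore gives $(H\times G)^{h\otimes a}$.
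This is the extension called $\beta(h,a)$ in \cite{K} 3.6.
\end{rem}

\section{Complement ; $p$-divisible groups}

\begin{thm}\label{pdiv}
For every log scheme $X$ and every prime $p$, the categories $(\pdiv/X)_e$ and
$(\pdiv/X)_f$ are equal.
\end{thm}

We deduce this in \ref{pfpdiv} from the following lemma.

\begin{lem}\label{rigid}
Assume \ref{local}.1, and let $\ell$ be the characteristic exponent of $k$. Let
$G\in(\pdiv/X)_f$ and $m\ge1$. If $E=G[p^m]$ has level $n=\ell^a$, then
$E^\circ$ and $E^{\et}$ are classical.
\end{lem}

\begin{proof}
We use \ref{nak}. Over $k$ the group $\Ga_n$ is connected, so it acts trivially
on $E_k^{\et}$. If $\ell\ne p$, then $E_k^\circ=0$ and we are done.

Let $\ell=p$, and put $K=G[p^{m+a}]_k^\circ$, so that $K[p^m]=E_k^\circ$. The
local ring $\cO(K)$ is graded by $\La_{n'}$ for some multiple $n'$ of $n$. It is
generated by homogeneous lifts of a basis of its cotangent space. Since $p$
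kills $\Lie(K)$, this cotangent space is also that of $E_k^\circ$, so its
degrees lie in $\La_n$. Hence all degrees of $\cO(K)$ lie in $\La_n$. In other
words, the action on $K$ factors through $\Ga_n$.

Let $R=k[\La_n]$, and let $\gamma$ be the automorphism of $K_R$ given by the
universal point of $\Ga_n$. The $p^a$-th power map of $R$ factors through the
augmentation $R\to k$. So the Frobenius twist $\gamma^{(p^a)}$ is the identity.
With $F$ and $V$ the Frobenius and the Verschiebung of $K$, we get
\[
p^a\gamma=V^aF^a\gamma=V^a\gamma^{(p^a)}F^a=p^a.
\]
Thus $(\gamma-1)\circ p^a=0$ on $K_R$. By \ref{exact}, the map
$p^a:K\to E_k^\circ$ is faithfully flat. Hence $\gamma=1$ on $E_k^\circ$.
\end{proof}

\begin{para}\label{pfpdiv}
We prove \ref{pdiv}. One inclusion is clear. Let $G\in(\pdiv/X)_f$,
$E=G[p^m]$ and $x\in X$. We must find a Kummer log \'etale neighborhood of $x$
on which $E$ is representable.

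By \ref{facts} (d) and \ref{level}, we may assume that $X$ is affine, that it
has a chart $P\cong(M_X/\cO_X^\times)_{\bar x}$, and that $E$ has a level $n$.
Write $n=n'\ell^a$, where $\ell$ is the characteristic exponent at $x$ and $n'$
is invertible at $x$. After shrinking $X$, the covering $X_{n'}\to X$ is Kummer
log \'etale. Replace $X$ by $X_{n'}$, the chart by $P_{n'}$, and $x$ by the
point above it. Then $E$ has level $\ell^a$.

By \ref{rigid} and \ref{rep}, $E$ is representable over the strict localization
of $X$ at $x$. The representing object found in \ref{rep} is a finite disjoint
union of log schemes $S'(c',L)$. It is given by finitely many finite free
algebras and finitely many units in them. By \ref{kummer}, its identification
with $E$ is an isomorphism of graded finite locally free algebras over some
$X_N$. All these data are of finite presentation, so they are defined over an
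\'etale neighborhood of $x$. On that neighborhood $E$ is representable. \qed
\end{para}

\begin{thebibliography}{SGA3}

\bibitem[Al]{Al} J. Alper, \emph{Good moduli spaces for Artin stacks},
Ann. Inst. Fourier 63 (2013), 2349--2402.

\bibitem[BB]{BB} I. Biswas and N. Borne, \emph{Tamely ramified torsors and
parabolic bundles}, arXiv:1706.06733.

\bibitem[In]{In} K. Inoue, \emph{Slope filtrations of log $p$-divisible groups},
arXiv:2307.04629.

\bibitem[K]{K} K. Kato, \emph{Logarithmic Dieudonn\'e theory}, arXiv:2306.13943.

\bibitem[K2]{K2} K. Kato, \emph{Logarithmic structures of Fontaine-Illusie. II},
Tokyo J. Math. 44 (2021); arXiv:1905.10678.

\bibitem[Kz]{Kz} N. Katz, \emph{Serre-Tate local moduli}, in Surfaces
alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[Og]{Og} A. Ogus, \emph{Lectures on logarithmic algebraic geometry},
Cambridge Univ. Press, 2018.

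\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en
groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[TV]{TV} M. Talpo and A. Vistoli, \emph{Infinite root stacks and
quasi-coherent sheaves on logarithmic schemes}, Proc. London Math. Soc. 116
(2018).

\bibitem[WZ]{WZ} M. W\"urthen and H. Zhao, \emph{Log $p$-divisible groups
associated with log 1-motives}, Canad. J. Math. 76 (2024); arXiv:2003.09907.

\end{thebibliography}
\end{document}
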